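\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}

\title{Long-time resolution of the Wronskian solutions\\
to the modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Zhao, Sun and Zhou (arXiv:1203.5851) constructed solitons, breathers,
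their multiple-pole limits and rational solutions of the focusing modified
Korteweg-de Vries equation as Wronskians. We determine the long-time behavior of
all these solutions and of all their mixtures, on an arbitrary constant
background. No condition is placed on the multiplicities or on the velocities.
Each solution splits into explicit clusters with simple poles, and the remainder
tends to zero at an explicit rate, uniformly in space and in every Sobolev norm.
A pole of order $m$ gives $m$ waves on logarithmic curves. Waves from different
poles of equal velocity stay together exactly when their logarithmic drifts
agree. A rational part of order $n$ gives $\lfloor (n+1)/2\rfloor$ algebraic
solitons that separate like $|t|^{1/3}$. The proof writes the solution as a
Lipschitz function on a compact set of polynomial subspaces, so that each pole
can be analyzed separately.

\vspace{0.5cm}
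\noindent\textbf{Keywords}: modified Korteweg-de Vries equation, Wronskian,
multiple poles, rational solutions, soliton resolution

\noindent\textbf{MSC 2020}: 37K40, 35Q53, 35B40
\end{abstract}

\tableofcontents

\section{Introduction}

The focusing modified Korteweg-de Vries (mKdV) equation
\begin{equation}\label{mkdv}
v_t+6v^2v_x+v_{xxx}=0
\end{equation}
has three kinds of localized waves: solitons, breathers and, on a nonzero
background, algebraic solitons. For a real background $v_0$ we use the variable
\begin{equation}
X=x-6v_0^2t,
\end{equation}
in which $v-v_0$ solves the KdV-mKdV (Gardner) equation.

Multi-soliton solutions of \eqref{mkdv} go back to Hirota \cite{Hirota} and
Wadati \cite{Wadati}, and their Wronskian form can be found in \cite{NF}. Zhang,
Zhao, Sun and Zhou \cite{ZZSZ} solved the condition equation set (CES) for the
Wronskian entries case by case. They obtained solitons, breathers, limit
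(multiple-pole) solutions and rational solutions. They analyzed the double-pole
soliton and the first two rational solutions, and conjectured in their preprint
that limit breathers follow logarithmic curves. For the double-pole breather this
behavior is recorded in \cite{Zhang19}.

The closest general results on the dynamics are due to Schiebold. After the
low-order cases of Wadati and Ohkuma \cite{WO}, she found the logarithmic
trajectories and phase shifts for poles of any order, for the sine-Gordon, mKdV
and nonlinear Schr\"odinger (NLS) equations \cite{S02,S04,S17}. These results
concern the zero background and wave packets with distinct velocities. The Hirota
equation is treated in \cite{ZL}. Equal velocities were studied for simple poles
of the NLS equation in \cite{LBS}, and the mKdV double pole on a nonzero
background in \cite{Alejo}. Rational solutions of low order are described in
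\cite{CAA}.

There are also related results for decaying solutions that need not be explicit.
The soliton resolution theorem of Chen and Liu \cite{CL} includes radiation but
requires simple poles. The multi-breather theory of Semenov \cite{Sem} requires
distinct velocities. Koch and Tataru \cite{KT} allow any multiplicity, and prove
that the manifold of multisolitons is uniformly smooth and stable.

In this paper we prove one asymptotic theorem that allows multiple poles, equal
velocities, a nonzero background and a rational part at the same time. Our
results are as follows.
\begin{itemize}
\item A Wronskian with independent entries satisfying the CES has no real zeros
(Theorem \ref{T:reg}). Every solution of the CES has a normal form, apart from
the oscillatory modes that exist only when $v_0\ne0$ (Theorem \ref{T:nf}).
\item Every solution in normal form resolves, as $t\to\pm\infty$, into explicit
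clusters with simple poles, with an explicit error bound for all derivatives in
$L^\infty$ and $L^2$ (Theorem \ref{T:main}). This is the main result. For $v_0=0$
it covers every solution of the CES.
\item As special cases we obtain limit solitons and limit breathers of every order
on every background, and the asymptotics of the rational solutions of every order
(Corollaries \ref{C:sol}--\ref{C:rat}).
\end{itemize}
For $v_0=0$ and distinct velocities, the trajectories and phase shifts in Theorem
\ref{T:main} are those found by Schiebold. To our knowledge the theorem is new for
multiple poles with equal velocities, for poles of arbitrary order on a nonzero
background, and for rational parts of arbitrary order.

We borrow three ideas. Encoding a solution by a space of polynomials cut out by
local conditions comes from the Grassmannian approach \cite{SW,Wilson}. The local
calculation at a multiple pole uses the classical Pad\'e approximants of the
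exponential \cite{BGM}. Locating the peaks of a rational solution by the roots of
Yablonskii--Vorob'ev polynomials follows the work of Yang and Yang on rogue waves
and lumps \cite{YY1,YY2}.

Sec.~\ref{S:2} introduces the polynomial subspaces and proves regularity.
Sec.~\ref{S:3} derives the normal form. Sec.~\ref{S:4} states the main theorem and
its consequences, and Sec.~\ref{S:5} summarizes them. The asymptotic estimates are
proved in the appendices.

\section{Wronskian solutions of the mKdV equation}\label{S:2}

\subsection{Preliminary}

We write $\partial=\partial_X$ and
\[
\xi(z)=zX-4z^3t,\qquad g^*(z)=\overline{g(\bar z)}.
\]
A complex subspace $\cL\subset\C[z]$ of finite codimension is called
\emph{admissible} if it is invariant under the antilinear map
\begin{equation}
\cJ T=(z+iv_0)\,T^*(z).
\end{equation}

\begin{lemma}\label{L:deg}
An admissible subspace $\cL$ of codimension $N$ contains no nonzero polynomial of
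degree less than $N$. It contains exactly one monic polynomial $T_\cL$ of degree
$N$, and $\{\cJ^jT_\cL\}_{j\ge0}$ is a basis of $\cL$.
\end{lemma}

\begin{proof}
The map $\cJ$ raises the degree by exactly one. If $\cL$ contains a polynomial of
degree $d$, it contains one of each degree $\ge d$, and so $N\le d$. Hence $\cL$
is a complement of the polynomials of degree less than $N$. The other statements
follow.
\end{proof}

Define
\begin{equation}
\Phi(\cL)=-2\im\big(\text{coefficient of $z^{N-1}$ in }T_\cL\big),
\qquad \Phi(\C[z])=0 .
\end{equation}
Let $\Pi$ be a nonzero real polynomial, and let $\Gamma(\Pi,N)$ be the set of
admissible subspaces of codimension $N$ that contain $\Pi\,\C[z]$. We regard them
as subspaces of the finite-dimensional algebra $\cR=\C[z]/\Pi\,\C[z]$. The
distance $\dist(\cL,\cM)$ is the norm of the difference of the orthogonal
projections, for any fixed inner product on $\cR$. For real $h$, multiplication by
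$e^{-hz}$ in $\cR$ preserves $\Gamma(\Pi,N)$. We put
\begin{equation}
\Phi_j(\cL)=\frac{d^j}{dh^j}\Phi(e^{-hz}\cL)\Big|_{h=0},
\end{equation}
which does not depend on the choice of $\Pi$.

\begin{lemma}\label{L:lip}
Each $\Phi_j$ is Lipschitz on $\Gamma(\Pi,N)$. If $D$ is a real monic polynomial,
then $D\cL$ is admissible and $\Phi_j(D\cL)=\Phi_j(\cL)$. In particular
$\Phi_j(D\,\C[z])=0$.
\end{lemma}

\begin{proof}
Invariance under $\cJ$ is a closed condition, so $\Gamma(\Pi,N)$ is a compact
subset of a Grassmannian of $\cR$. By Lemma \ref{L:deg} it lies in the open set of
complements of the polynomials of degree less than $N$. On this open set $T_\cL$,
and hence each $\Phi_j$, is defined and smooth. A smooth function is Lipschitz on
compact subsets.

Multiplication by $D$ commutes with $\cJ$ and with $e^{-hz}$, and
$T_{D\cL}=DT_\cL$. The second coefficients of $DT_\cL$ and $T_\cL$ differ by a
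real number. This proves the remaining statements.
\end{proof}

\subsection{CES and regularity}

The CES for an $N$-component vector $\varphi(X,t)$ is
\begin{equation}\label{ces}
\varphi_X+iv_0\varphi=\mathbb{B}\bar\varphi,\qquad \varphi_t=-4\varphi_{XXX},
\end{equation}
where $\mathbb{B}$ is a constant invertible complex matrix. It implies
\begin{equation}
\varphi_{XX}=\mathbb{A}\varphi,\qquad
\mathbb{A}=\mathbb{B}\bar{\mathbb{B}}-v_0^2I_N .
\end{equation}
We take the following result from Secs.~2 and 4 of \cite{ZZSZ}. (The matrix in
Sec.~4 of that paper is $i\mathbb{B}$.)

\begin{proposition}[\cite{ZZSZ}]
Let $\varphi$ satisfy \eqref{ces}, and let
$f=W(\varphi)=|\varphi,\partial\varphi,\dots,\partial^{N-1}\varphi|$. Then
\begin{equation}\label{v}
v=v_0+i\Big(\ln\frac{\bar f}{f}\Big)_X=v_0+2\im\frac{f_X}{f}
\end{equation}
solves \eqref{mkdv} wherever $f\neq0$.
\end{proposition}

We assume that the components of $\varphi$ are linearly independent, since
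otherwise $f\equiv0$. The solution $v$ depends only on their span $U$, which we
call the \emph{entry space}. In terms of $U$, the CES says that $u_t=-4u_{XXX}$
for all $u\in U$ and that
\begin{equation}
JU=U,\qquad\text{where } Ju=\overline{u_X+iv_0u}.
\end{equation}
We have $J^2=\partial^2+v_0^2$. The elements of $U$ are exponential polynomials,
and the eigenvalues of $\partial^2$ on $U$ are those of $\mathbb{A}$.

To each point $(X,t)\in\R^2$ we attach the subspace
\begin{equation}\label{L}
\cL(X,t)=\{T\in\C[z]:\ (T(\partial)u)(X,t)=0\ \text{for all }u\in U\}.
\end{equation}

\begin{theorem}\label{T:reg}
The subspace $\cL(X,t)$ is admissible and has codimension $N$. The Wronskian $f$
has no zeros in $\R^2$, and
\begin{equation}\label{vPhi}
\partial^j(v-v_0)=\Phi_j(\cL(X,t)),\qquad j\ge0 .
\end{equation}
In particular $v$ and all its $X$-derivatives are bounded on $\R^2$.
\end{theorem}

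\begin{proof}
If all $X$-derivatives of $u\in U$ vanish at a point, then so do all mixed
derivatives, and $u=0$. Hence the functionals $u\mapsto\partial^ju(X,t)$ span the
dual of $U$, and the codimension is $N$. Admissibility follows from
$(\cJ T)(\partial)u=\overline{T(\partial)Ju}$.

If $f(X,t)=0$, a linear relation between the columns of $f$ gives a nonzero
element of $\cL(X,t)$ of degree less than $N$. This contradicts Lemma
\ref{L:deg}. By Cramer's rule the monic element of degree $N$ is
$z^N-(f_X/f)z^{N-1}+\cdots$, which gives \eqref{vPhi} for $j=0$.

Choose a real polynomial $\Pi\neq0$ with $\Pi(\partial)U=0$. Then
$\cL(X,t)\in\Gamma(\Pi,N)$, and Taylor's formula gives
$\cL(X+h,t)=e^{-hz}\cL(X,t)$. This proves \eqref{vPhi} for all $j$. Boundedness
follows from the compactness of $\Gamma(\Pi,N)$.
\end{proof}

For $v_0=0$ the regularity of multiple-pole solutions is known by other methods,
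see for example \cite{KT}. What we need below is the representation \eqref{vPhi}.

\subsection{Simplification of the entry space}

We call $U$ \emph{reduced} if it contains no pure exponential $e^{\xi(k)}$,
$k\in\C$.

\begin{lemma}\label{L:red}
Every entry space can be replaced by a reduced one, possibly $\{0\}$, without
changing $v$ and without creating new eigenvalues of $\partial^2$. On a reduced
space, $\partial^2$ has one Jordan block for each eigenvalue, and every real
eigenvalue is greater than $-v_0^2$.
\end{lemma}

\begin{proof}
Suppose $e^{\xi(k)}\in U$. Then $Je^{\xi(k)}$ is a nonzero multiple of
$e^{\xi(\bar k)}$, so this function is also in $U$. Let $D$ be the minimal
polynomial of $k$ over $\R$. The operator $D(\partial)$ commutes with $J$, so
$U'=D(\partial)U$ is an entry space of smaller dimension. By Crum's identity
\cite{Crum}, the Wronskian of $U$ is a constant times the Wronskian of $U'$ times
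the Wronskian of these one or two exponentials. The last factor is a constant
times a positive function, so \eqref{v} is unchanged. We repeat this step until
the space is reduced. (For $U=\{0\}$ we set $f=1$.)

An eigenspace of $\partial^2$ lies in the span of $e^{\pm\xi(k)}$, or of $1$ and
$X$. In a reduced space it is therefore a line. If its eigenvalue $k^2$ is real,
then $J$ preserves the line, say $Ju=\beta u$ with $\beta\ne0$. Thus
$k^2+v_0^2=|\beta|^2>0$.
\end{proof}

\section{Solutions of the mKdV equation}\label{S:3}

From now on we assume that
\begin{equation}\label{H}
\mathbb{A}\ \text{has no eigenvalue in the interval }(-v_0^2,0).
\end{equation}
This is no restriction when $v_0=0$. For $v_0\neq0$ it removes the oscillatory
modes; already for $N=1$ such a mode gives a periodic wave.

Let $U$ be reduced. By Lemma \ref{L:red}, $U$ is a direct sum of cyclic spaces for
$\partial^2$. There is one space $U_k$ for each eigenvalue $k^2$ with $\re k>0$.
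When $v_0\ne0$ there may also be a space $U_0$ for the eigenvalue $0$. The
condition $JU=U$ means $JU_k=U_{\bar k}$ and $JU_0=U_0$.

\subsection{Solitons and breathers}

Let $m=\dim U_k$. The solutions of $(\partial^2-k^2)^mu=0$, $u_t=-4u_{XXX}$ are
\[
u=\Res_{z=k}\frac{\alpha(z)e^{\xi(z)}+\beta(z)e^{-\xi(z)}}{(z-k)^m},
\qquad \alpha,\beta\in\C[z]/(z-k)^m .
\]
The operator $\partial^2$ multiplies $(\alpha,\beta)$ by $z^2$, and $z^2$
generates the algebra $\C[z]/(z-k)^m$ because $k\neq0$. So $U_k$ consists of all
multiples of one pair $(\alpha,\beta)$. Its eigenfunction is
$\alpha(k)e^{\xi(k)}+\beta(k)e^{-\xi(k)}$, and $\alpha(k)\beta(k)\ne0$ because $U$
is reduced. We may therefore take
\[
(\alpha,\beta)=\big(1,\ i(z+iv_0)c_k(z)\big),\qquad c_k(k)\neq0 .
\]
The map $J$ sends this pair to the pair $(z-iv_0)\big(1,\,i(z+iv_0)c_k^*\big)$ at
$\bar k$. Thus $JU_k=U_{\bar k}$ if and only if the two dimensions agree and
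$c_{\bar k}=c_k^*$.

\subsection{Rational solutions}

Let $n=\dim U_0\ge1$. The solutions of $\partial^{2n}u=0$, $u_t=-4u_{XXX}$ are
$\Res_{z=0}z^{-2n}g(z)e^{\xi(z)}$ with $g\in\C[z]/z^{2n}$. The space $U_0$
consists of the multiples of one $g$ by even polynomials. Its eigenfunction is
$g(0)X+g'(0)$, and $g(0)\neq0$ because $1\notin U$. After multiplication by an
even unit we have $g=e^{\sigma}$ with $\sigma$ odd.

The map $J$ sends $g$ to $(z-iv_0)e^{\sigma^*}$. The odd part of
$\ln(1+iz/v_0)$ is $i\arctan(z/v_0)$. Hence $JU_0=U_0$ if and only if
$\sigma-\sigma^*\equiv i\arctan(z/v_0)$ modulo $z^{2n}$. Together with the
previous subsection this proves the following normal form.

\begin{theorem}\label{T:nf}
The solutions \eqref{v} obtained from \eqref{ces} under condition \eqref{H} are
exactly those given by the following data.
\begin{itemize}
\item A finite set $K=\bar K\subset\{\re z>0\}$, multiplicities $m_k=m_{\bar k}$,
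and polynomials $c_k$ of degree less than $m_k$ with $c_k(k)\ne0$ and
$c_{\bar k}=c_k^*$.
\item An integer $n\ge0$, with $n=0$ if $v_0=0$, and real numbers
$s_1,s_3,\dots,s_{2n-1}$.
\end{itemize}
The Wronskian has order $N=n+\sum_{k\in K}m_k$. Its entries are
\begin{equation}\label{ent-k}
\partial_z^j\Big[e^{\xi(z)}+i(z+iv_0)c_k(z)e^{-\xi(z)}\Big]_{z=k},
\qquad k\in K,\ \ 0\le j<m_k,
\end{equation}
and $p_1,p_3,\dots,p_{2n-1}$, where
\begin{equation}\label{ent-0}
\sum_{j\ge0}p_jz^j=e^{\xi(z)+\sigma(z)},\qquad
\sigma(z)=\sum_{j\ \mathrm{odd}}\sigma_jz^j
=\sum_{j=1}^{n}s_{2j-1}z^{2j-1}+\frac i2\arctan\frac z{v_0}.
\end{equation}
\end{theorem}

Real points of $K$ give solitons, conjugate pairs give breathers, and $m_k>1$
gives their limit cases. The rational solution of \cite{ZZSZ} with $n+1$ entries
has the entry space spanned by $p_0,p_2,\dots,p_{2n}$ with all $s_j=0$. One step
of Lemma \ref{L:red} reduces it to $p_1,p_3,\dots,p_{2n-1}$.

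\section{Dynamics analysis}\label{S:4}

\subsection{Resolution into clusters}

The Yablonskii--Vorob'ev polynomial $Q_n(y)$ is the monic multiple of the
Wronskian $W(\pi_1,\pi_3,\dots,\pi_{2n-1})$, where
$\sum_j\pi_j(y)z^j=\exp(yz-\frac43z^3)$; see \cite{KO}. It is real and has degree
$n(n+1)/2$. For example, $Q_1=y$, $Q_2=y^3+4$ and $Q_3=y^6+20y^3-80$.

\begin{proposition}[\cite{FOU,Rof}]\label{P:YV}
All roots of $Q_n$ are simple, and exactly $\lfloor(n+1)/2\rfloor$ of them are
real. Zero is a root if and only if $n\equiv1\pmod3$.
\end{proposition}

Fix data as in Theorem \ref{T:nf}. For $k\in K$ we write
\[
k=\kappa+i\mu,\qquad V_k=4(\kappa^2-3\mu^2),
\]
so that $\re\xi(k)=\kappa(X-V_kt)$. We introduce \emph{elementary waves} $\alpha$
of two types. Each has a trajectory $X_\alpha(t)$ and a tail function $h_\alpha$.
\begin{itemize}
\item For $k\in K$ and $0\le l<m_k$ there is a wave $\alpha=(k,l)$. With
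$l'=m_k-1-l$,
\begin{equation}
X_{k,l}=V_kt+\frac{l-l'}{2\kappa}\ln|t|,\qquad h_{k,l}(r)=e^{-2\kappa r}.
\end{equation}
\item For each real root $\rho$ of $Q_n$ there is a wave $\alpha=\rho$. With the
real cube root,
\begin{equation}
X_\rho=\rho\,(3t)^{1/3},\qquad h_\rho(r)=\frac1{1+r}.
\end{equation}
\end{itemize}
A \emph{cluster} $\cC$ is a maximal set of elementary waves with the same
trajectory $X_\cC(t)$. It contains at most one wave for each $k$ and at most one
root $\rho$. If it contains $(k,l)$, it also contains $(\bar k,l)$.

Fix the sign of $t$. For large $|t|$ the clusters have a fixed order on the line,
and their mutual distances tend to infinity. For a cluster $\cC$ and $q\in K$, put
\[
e_q=\#\{l:\ X_{q,l}<X_\cC\}-\#\{l:\ X_{q,l}>X_\cC\}.
\]
For $(k,l)\in\cC$ define
\begin{equation}\label{ckl}
c_{k,l}=(-1)^{N-|\cC|+l'}\,\frac{l'!}{l!}\,
\big[32\kappa k(\kappa+3i\mu)t\big]^{l-l'}\,c_k(k)
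\prod_{q\in K\setminus\{k\}}\Big(\frac{k+q}{k-q}\Big)^{e_q}.
\end{equation}
Let $v_\cC$ be the function \eqref{v} built from the Wronskian of order $|\cC|$
with the entries
\begin{subequations}\label{ent-C}
\begin{align}
&e^{\xi(k)}+i(k+iv_0)\,c_{k,l}\,e^{-\xi(k)} &&\text{for }(k,l)\in\cC,
\label{ent-Ck}\\
&X-X_\rho+s_1-\sum_{q\in K}\frac{e_q}{q}+\frac{i}{2v_0} &&\text{for }\rho\in\cC.
\label{ent-C0}
\end{align}
\end{subequations}
Since $e_{\bar q}=e_q$, we have $c_{\bar k,l}=\overline{c_{k,l}}$, and the sum in
\eqref{ent-C0} is real. So at each fixed time $v_\cC$ is the profile of a solution
in Theorem \ref{T:nf} with simple poles and $n\le1$.

Finally, put
\begin{equation}\label{eps}
\varepsilon(t)=\delta(t)+\max_{\alpha,\beta}
h_\alpha\Big(\frac{|X_\alpha-X_\beta|}{2}\Big),\qquad
\delta(t)=\begin{cases}|t|^{-1}\ln|t|,&n=0,\\ |t|^{-1/3},&n\ge1.\end{cases}
\end{equation}
The maximum is over waves $\alpha,\beta$ in different clusters, and is zero if
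there are none. In all cases $\varepsilon(t)\to0$.

\begin{theorem}\label{T:main}
Let $v$ be any solution in Theorem \ref{T:nf}, and write
\begin{equation}
v=v_0+\sum_{\cC}(v_\cC-v_0)+R .
\end{equation}
Then for every $j\ge0$, as $t\to+\infty$ and as $t\to-\infty$,
\begin{equation}
\|\partial^jR(\cdot,t)\|_{L^\infty(\R)}=O\big(\varepsilon(t)\big),\qquad
\|\partial^jR(\cdot,t)\|_{L^2(\R)}=O\big(\varepsilon(t)^{1/2}\big).
\end{equation}
\end{theorem}

We prove this in Appendix \ref{A:main}, using the local estimates of Appendices
\ref{A:pole} and \ref{A:rat}.

\vskip5pt\noindent\textbf{Remarks}:
\begin{itemize}
\item Suppose that $V_q\neq V_k$ whenever $q\ne k,\bar k$. If $n\equiv1\pmod 3$,
suppose also that no $V_k$ is zero. Then every cluster is a single soliton,
breather or algebraic soliton, and $\varepsilon=O(\delta)$.
\item In general $\varepsilon=O(|t|^{-a})$ for some $a>0$, with one exception. If
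$n\equiv1\pmod3$ and some $k$ has $V_k=0$ and $m_k\ge2$, then breathers drift
logarithmically along the tail of a resting algebraic soliton. In that case
$\varepsilon=O(1/\ln|t|)$.
\item Two waves $(k,l)$ and $(q,j)$ lie in the same cluster exactly when
\begin{equation}\label{res}
V_k=V_q\qquad\text{and}\qquad
\frac{2l+1-m_k}{\re k}=\frac{2j+1-m_q}{\re q}.
\end{equation}
For example, take $K=\{1,2+i,2-i\}$, $m_1=2$, $m_{2\pm i}=3$ and $n=0$. All
velocities equal $4$. The solution splits into one breather on $X=4t$ and two
soliton-breather bound states on $X=4t\pm\frac12\ln|t|$, with uniform error
$O(|t|^{-1/2})$.
\end{itemize}

\subsection{Asymptotic behavior of limit solitons}

Let $k>0$ and $\lambda=\sqrt{k^2+v_0^2}$. The single entry
$e^{\xi(k)}+i(k+iv_0)ce^{-\xi(k)}$ with real $c\neq0$ gives $v=v_0+S_k[c]$, where
\begin{equation}\label{sol}
S_k[c]=-\frac{2k^2}{\sgn(c)\,\lambda\cosh\big(2\xi(k)-\ln|\lambda c|\big)-v_0}.
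\end{equation}
The extreme value of this soliton is $-v_0-2\sgn(c)\lambda$. Theorem \ref{T:main}
now gives the following.

\begin{corollary}\label{C:sol}
Let $K=\{k\}$, $m_k=m$ and $n=0$. Then, uniformly in $X$,
\[
v=v_0+\sum_{l=0}^{m-1}
S_k\Big[(-1)^l\,\frac{l'!}{l!}\,(32k^3t)^{l-l'}c_k(k)\Big]
+O\Big(\frac{\ln|t|}{|t|}\Big).
\]
The extreme values of the $m$ solitons alternate between $-v_0+2\lambda$ and
$-v_0-2\lambda$.
\end{corollary}

For $m=2$ and $v_0=0$ these are the amplitudes and top traces found in Sec.~5.2 of
\cite{ZZSZ}.

\subsection{Breathers}

Let $K=\{k,\bar k\}$ with $\mu\neq0$, and let $n=0$. Each cluster is then
$\{(k,l),(\bar k,l)\}$, with $e_{\bar k}=l-l'$. Also
$(k+\bar k)/(k-\bar k)=\kappa/(i\mu)$. This settles the conjecture of \cite{ZZSZ}
for every order and every background.

\begin{corollary}\label{C:br}
Up to a uniform error $O(|t|^{-1}\ln|t|)$, a limit breather of order $m$ is a
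superposition of $m$ simple breathers with the same $k$ and with the constants
\[
c_{k,l}=(-1)^{l'}\frac{l'!}{l!}
\Big[\frac{32\kappa^2k(\kappa+3i\mu)t}{i\mu}\Big]^{l-l'}c_k(k),\qquad 0\le l<m .
\]
\end{corollary}

For $v_0=0$, evaluating the Wronskian of order two gives the $l$-th breather as
\begin{equation}\label{br}
v_\cC=2\,\partial\arctan\frac{\kappa\sin(\im\Theta_l)}{\mu\cosh(\re\Theta_l)},
\qquad \Theta_l=2\xi(k)-\ln(k\,c_{k,l}).
\end{equation}
Its envelope is centered on the logarithmic curve
$X=V_kt+\frac1{2\kappa}\ln|k\,c_{k,l}|$.

\subsection{Dynamics of rational solutions}

When $K$ is empty the error bound can be improved.

\begin{corollary}\label{C:rat}
Let $K=\emptyset$ and $n\ge1$. For all values of $s_1,\dots,s_{2n-1}$, uniformly
in $X$,
\begin{equation}\label{rat}
v=v_0-\sum_{\rho\in\R,\ Q_n(\rho)=0}
\frac{4v_0}{4v_0^2\big(X+s_1-\rho(3t)^{1/3}\big)^2+1}+O(|t|^{-2/3}).
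\end{equation}
Thus exactly $\lfloor(n+1)/2\rfloor$ algebraic solitons emerge, each with extreme
value $-3v_0$.
\end{corollary}

The proof is at the end of Appendix \ref{A:rat}. It was observed in \cite{ZZSZ}
that the second rational solution leaves only one wave at large time. The reason
is that $Q_2=y^3+4$ has one real root, which gives the curve $X^3+12t=0$.

\section{Conclusions}\label{S:5}

\subsection{Summation}

We have shown that every Wronskian solution of \eqref{mkdv} satisfying \eqref{H}
resolves into explicit clusters with simple poles. The argument needs no expansion
of the full determinant. By \eqref{vPhi} the solution is a Lipschitz function of
the subspace $\cL(X,t)$, and this subspace is a direct sum of independent local
pieces. For this reason equal velocities, the background and the rational part
can be treated together.

We have not treated the asymptotics of the oscillatory modes excluded by
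\eqref{H}, although Theorem \ref{T:reg} applies to them. Solutions with radiation
are also outside the scope of this paper.

\subsection{List of asymptotic waves}

In the original variable $x$, the data of Theorem \ref{T:nf} produce the following
waves.
\begin{itemize}
\item \textbf{For a real pole $k$ of order $m$:} $m$ solitons \eqref{sol}, at
\[
x=(6v_0^2+4k^2)t+\frac{2l+1-m}{2k}\ln|t|+O(1),\qquad 0\le l<m .
\]
\item \textbf{For a pair $\kappa\pm i\mu$ of order $m$:} $m$ breathers, at
\[
x=(6v_0^2+4\kappa^2-12\mu^2)t+\frac{2l+1-m}{2\kappa}\ln|t|+O(1),\qquad 0\le l<m .
\]
\item \textbf{For a rational part of order $n$:} $\lfloor(n+1)/2\rfloor$ algebraic
solitons, at
\[
x=6v_0^2t+\rho(3t)^{1/3}+O(1),\qquad \rho\in\R,\ \ Q_n(\rho)=0 .
\]
\item \textbf{For waves on a common trajectory:} one bound state in place of the
separate waves, with the Wronskian entries \eqref{ent-C}.
\end{itemize}

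\appendix

\section{A multiple pole at large time}\label{A:pole}

In the appendices $|t|$ is large, and all implied constants are independent of $X$
and $t$. We write $F\asymp G$ if $F=O(G)$ and $G=O(F)$. We take
\[
\Pi=z^{2n}\prod_{k\in K}(z^2-k^2)^{m_k}.
\]
Let $\cL_k$ and $\cL_0$ be the subspaces \eqref{L} for $U_k$ and $U_0$. The
factors of $\Pi$ are pairwise coprime. By the Chinese remainder theorem,
\begin{equation}\label{crt}
\cR=\C[z]/z^{2n}\oplus\bigoplus_{k\in K}\C[z]/(z^2-k^2)^{m_k},\qquad
\cL(X,t)=\cL_0\oplus\bigoplus_{k\in K}\cL_k .
\end{equation}
Distances can therefore be estimated one summand at a time.

Fix $k\in K$ and put $m=m_k$. As coordinates on the $k$-th summand we use the
coefficients $a_j,b_j$, $0\le j<m$, of
\[
a(\zeta)=T(k+\zeta),\qquad b(\zeta)=T(-k-\zeta)\pmod{\zeta^m}.
\]
By \eqref{ent-k}, the subspace $\cL_k$ is given by
\begin{equation}\label{aEb}
a+Eb\equiv0\pmod{\zeta^m},\qquad
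E(\zeta)=i(k+\zeta+iv_0)\,c_k(k+\zeta)\,e^{-2\xi(k+\zeta)} .
\end{equation}
For $0\le l<m$ and $w\in\C\cup\{\infty\}$ define the $m$-dimensional subspace
\[
M_l(w)=\{a_j=0\ (j<l),\quad b_j=0\ (j<l'),\quad a_l+w\,b_{l'}=0\}.
\]
For $w=\infty$ the last equation means $b_{l'}=0$. Put $Z=X-V_kt$ and
\begin{equation}\label{wl}
E_0=E(0),\qquad Y=16\kappa(\kappa+3i\mu)t,\qquad
w_l=(-1)^{l'}\frac{l'!}{l!}\,Y^{l-l'}E_0 .
\end{equation}
Then
\begin{equation}\label{wsize}
|E_0|\asymp e^{-2\kappa Z},\qquad |Y|\asymp|t|,\qquad
|w_l|\asymp e^{-2\kappa(X-X_{k,l})}.
\end{equation}
Consequently
\begin{equation}\label{tail}
\dist\big(M_l(w_l),M_l(w)\big)=O\big(h_{k,l}(|X-X_{k,l}|)\big),\qquad
w=\begin{cases}0,&X\ge X_{k,l},\\ \infty,&X<X_{k,l}.\end{cases}
\end{equation}

\begin{lemma}\label{L:pole}
Let $X_{k,l}$ be a point nearest to $X$ among $X_{k,0},\dots,X_{k,m-1}$. Then
\[
\dist\big(\cL_k,M_l(w_l)\big)
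=O\Big(\min\Big\{\frac{\ln|t|}{|t|},\ \frac1{1+|X-X_{k,l}|}\Big\}\Big).
\]
\end{lemma}

\begin{proof}
Since $-2(X-12k^2t)=Y-2Z$, we have
\begin{equation}\label{Eexp}
E(\zeta)=E_0\,g(\zeta)\exp\big((Y-2Z)\zeta+24kt\zeta^2+8t\zeta^3\big),
\end{equation}
where $g$ is a fixed analytic function with $g(0)=1$.

Exchanging $(a,b,E,l)$ with $(b,a,1/E,l')$ replaces $(Z,Y,w_l)$ by
$(-Z,-Y,1/w_l)$. It preserves the form of \eqref{Eexp} up to the signs of the last
two terms, which play no role below. So we may assume $X\ge X_{k,l}$. Consecutive
trajectories are $\kappa^{-1}\ln|t|$ apart, and \eqref{wsize} gives
\begin{equation}\label{wbound}
|w_l|=O(1),\qquad\text{and}\qquad |w_l|^{-1}=O(|t|)\ \ \text{if }l\le m-2 .
\end{equation}
Also $Z\ge-(m/\kappa)\ln|t|$, so there are two cases.

\emph{Case I: $Z>(m/\kappa)\ln|t|$.} Here $l=m-1$ and $0\le X-X_{k,l}\le Z$. The
first $m$ Taylor coefficients of $E$, and also $w_{m-1}$, are
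\[
O\big(e^{-2\kappa Z}(Z+|t|)^{m-1}\big)=O(e^{-\kappa Z}).
\]
Hence both subspaces are within $O(e^{-\kappa Z})$ of $\{a=0\}$. This suffices,
because $e^{-\kappa Z}\le|t|^{-m}$ and $e^{-\kappa Z}=O(1/(1+Z))$.

\emph{Case II: $|Z|\le(m/\kappa)\ln|t|$.} Here $|X-X_{k,l}|=O(\ln|t|)$, so it is
enough to prove the bound $O(\delta_0)$ with $\delta_0=|t|^{-1}\ln|t|$. Rescale by
\[
\eta=Y\zeta,\qquad A_j=Y^{-j}a_j,\qquad B_j=E_0Y^{-j}b_j,
\]
and put $A=\sum A_j\eta^j$ and $B=\sum B_j\eta^j$. By \eqref{Eexp}, the system
\eqref{aEb} becomes
\begin{equation}\label{scaled}
A+\big(e^\eta+O(\delta_0)\big)B\equiv0\pmod{\eta^m},
\end{equation}
where the error is understood coefficientwise.

We first study the system without the error term. If $\deg A\le l$ and
$\deg B<l'$, then $F=A+e^\eta B$ solves the equation
$\partial_\eta^{l+1}(\partial_\eta-1)^{l'}F=0$ of order $m$. So $F=O(\eta^m)$
forces $A=B=0$. The system can therefore be solved for
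$A_0,\dots,A_l,B_0,\dots,B_{l'-1}$ in terms of the other $m$ unknowns.

We need the coefficient of $B_{l'}$ in the resulting expression for $A_l$. Take
the solution with $\deg A\le l$ and $B$ monic of degree $l'$, and write
$F=r\eta^m+\cdots$. Comparing the coefficients of $\eta^{l'}$ in
\[
e^{-\eta}\partial_\eta^{l+1}F=(\partial_\eta+1)^{l+1}B
\]
gives $r\,m!/l'!=1$. Comparing the coefficients of $\eta^l$ in
\[
e^{\eta}\partial_\eta^{l'+1}(e^{-\eta}F)=(\partial_\eta-1)^{l'+1}A
\]
gives $r\,m!/l!=(-1)^{l'+1}A_l$. So the required coefficient is
$-(-1)^{l'}l'!/l!$.

For large $|t|$ the system \eqref{scaled} can be solved for the same unknowns, and
the coefficients change by $O(\delta_0)$. In the original coordinates, $\cL_k$ is
thus the graph
\begin{align*}
a_p&=\sum_{j>l}O(|t|^{p-j})\,a_j
+\sum_{j\ge l'}O\big(|w_l|\,|t|^{(p-l)-(j-l')}\big)\,b_j, && p\le l,\\
b_p&=\sum_{j>l}O\big(|w_l|^{-1}|t|^{(p-l')-(j-l)}\big)\,a_j
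+\sum_{j\ge l'}O(|t|^{p-j})\,b_j, && p<l'.
\end{align*}
The coefficient of $b_{l'}$ in $a_l$ is $-w_l(1+O(\delta_0))$. By \eqref{wbound},
every other coefficient is $O(1/|t|)$. In particular, the first sum of the second
line occurs only when $l\le m-2$, and its coefficients are
$O(|w_l|^{-1}|t|^{-2})$. So this graph differs by $O(\delta_0)$ from the graph
that defines $M_l(w_l)$.
\end{proof}

\section{The rational part at large time}\label{A:rat}

Let $n\ge1$, and write $T=\sum_jT_jz^j$. Recall that
$\sigma_1=s_1+\frac{i}{2v_0}$. For a real root $\rho$ of $Q_n$ define
\[
M_\rho=\{T:\ T_j=0\ (j<n-1),\quad T_n+(X-X_\rho+\sigma_1)T_{n-1}=0\}.
\]
This is $z^{n-1}$ times the subspace \eqref{L} of the single entry
$X-X_\rho+\sigma_1$, with $X_\rho$ held fixed. So it is admissible of codimension
$n$, and its monic element of degree $n$ is
\begin{equation}\label{Trho}
z^n-\frac{z^{n-1}}{X-X_\rho+\sigma_1}.
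\end{equation}

\begin{lemma}\label{L:rat}
Let $\rho$ be a real root of $Q_n$ for which $|X-X_\rho|$ is smallest. Then
\[
\dist(\cL_0,M_\rho)=O(|t|^{-1/3}),\qquad
\dist(\cL_0,z^n\C[z])=O\Big(\frac1{1+|X-X_\rho|}\Big).
\]
\end{lemma}

\begin{proof}
Write $\xi+\sigma=\sum_{j\ \mathrm{odd}}t_jz^j$. Thus $t_1=X+\sigma_1$,
$t_3=\sigma_3-4t$, and the other $t_j$ are constants. Give $t_j$ the weight $j$.
Then $p_j$ is homogeneous of weight $j$, and $\partial$ lowers the weight by one.
So $\theta=W(p_1,p_3,\dots,p_{2n-1})$ is homogeneous of weight $d=n(n+1)/2$. By
Cramer's rule,
\begin{equation}\label{T0}
T_{\cL_0}=z^n+\sum_{j=1}^n\frac{\theta_j}{\theta}\,z^{n-j},\qquad
\theta_1=-\theta_X,
\end{equation}
where $\theta_j$ is a homogeneous polynomial of weight $d-j$.

Let $\tau=(3t)^{1/3}$ and $y=t_1/\tau$. By homogeneity, $\tau^{-d}\theta$ is a
fixed nonzero constant times $Q_n(y)$, plus a polynomial in $y$ of lower degree
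with coefficients $O(|\tau|^{-3})$. The roots of $Q_n$ are simple. Hence
\begin{equation}\label{roots}
\theta=\mathrm{const}\cdot\prod_{Q_n(\omega)=0}(X-r_\omega),\qquad
r_\omega=\omega\tau-\sigma_1+O(\tau^{-2}),
\end{equation}
where $\omega$ runs over all complex roots.

Put $S=|X|+|\tau|$. For $\omega\ne\rho$ we have $|\tau|=O(|X-r_\omega|)$, either
because $\omega$ is not real or by the choice of $\rho$. Since
$r_\omega=O(|\tau|)$, it follows that $|X-r_\omega|\asymp S$. Moreover
$\im r_\rho\to-1/(2v_0)$, so $|X-r_\rho|\asymp1+|X-X_\rho|$. Together with
$\theta_j=O(S^{d-j})$ this gives
\[
\frac{\theta_j}{\theta}=O\Big(\frac{S^{1-j}}{1+|X-X_\rho|}\Big),\qquad
\frac{\theta_1}{\theta}=-\sum_\omega\frac1{X-r_\omega}
=-\frac1{X-X_\rho+\sigma_1}+O(|\tau|^{-1}).
\]
Thus \eqref{T0} has bounded coefficients. It differs from \eqref{Trho} by
$O(|\tau|^{-1})$, and from $z^n$ by $O(1/(1+|X-X_\rho|))$.

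By Lemma \ref{L:deg}, each of the three subspaces has, modulo $z^{2n}$, the basis
$T,\cJ T,\dots,\cJ^{n-1}T$, where $T$ is its monic element of degree $n$. These
bases consist of monic polynomials of degrees $n,\dots,2n-1$ with bounded
coefficients. The estimates for $T$ therefore carry over to the subspaces.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rat}]
By \eqref{v} and \eqref{roots}, $v-v_0=2\im\sum_\omega(X-r_\omega)^{-1}$. A real
root contributes
\[
2\im(X-\omega\tau+\sigma_1)^{-1}+O(\tau^{-2}),
\]
which is the corresponding term of \eqref{rat}. For a nonreal root,
$(X-r_\omega)^{-1}=(X-\omega\tau)^{-1}+O(\tau^{-2})$. The nonreal roots come in
conjugate pairs, so the sum of these main terms is real.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{A:main}

\begin{proof}
If $N=0$ there is nothing to prove. For a cluster $\cC$, let $\nu\in\{0,1\}$ be
the number of roots $\rho$ in $\cC$. Let $\cL^\cC$ be the subspace \eqref{L} of
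the entries \eqref{ent-C}, with $c_{k,l}$ and $X_\rho$ held at their values at the
given time. It belongs to $\Gamma(\Pi_\cC,|\cC|)$, where
\[
\Pi_\cC=z^{2\nu}\prod_{(k,l)\in\cC}(z^2-k^2).
\]
This set does not depend on $t$, so neither do the Lipschitz constants in Lemma
\ref{L:lip}.

\emph{Step 1: decay of $v_\cC$.} The subspace $\cL^\cC$ is defined by one equation
for each wave of $\cC$:
\begin{subequations}\label{LC}
\begin{align}
&T(k)+i(k+iv_0)c_{k,l}\,e^{-2\xi(k)}\,T(-k)=0,\label{LCk}\\
&T'(0)+\Big(X-X_\rho+\sigma_1-\sum_q\frac{e_q}q\Big)T(0)=0.\label{LC0}
\end{align}
\end{subequations}
The coefficient of $T(-k)$ has modulus $\asymp e^{-2\kappa(X-X_\cC)}$. So
$\cL^\cC$ is within $O(\max_{\alpha\in\cC}h_\alpha(|X-X_\cC|))$ of the ideal
generated by $z^\nu\prod_{(k,l)\in\cC}(z\mp k)$, with the upper sign for
$X\ge X_\cC$ and the lower sign otherwise. This generator is real. Lemma
\ref{L:lip} and \eqref{vPhi} give
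\begin{equation}\label{decay}
\partial^j(v_\cC-v_0)=O\Big(\max_{\alpha\in\cC}h_\alpha(|X-X_\cC|)\Big).
\end{equation}

\emph{Step 2: a comparison subspace.} Define the real monic polynomial
\[
D(z)=z^{n-\nu}G(z),\qquad
G(z)=\prod_{X_{q,j}<X_\cC}(z-q)\prod_{X_{q,j}>X_\cC}(z+q),
\]
where the products run over the waves $(q,j)$. It has degree $N-|\cC|$, and
$D\Pi_\cC$ divides $\Pi$. Hence $\cM=D\cL^\cC$ belongs to $\Gamma(\Pi,N)$, and by
Lemma \ref{L:lip}
\begin{equation}\label{PhiM}
\Phi_j(\cM)=\partial^j(v_\cC-v_0).
\end{equation}
We now identify the summands $\cM_k$ and $\cM_0$ of $\cM$ in the decomposition
\eqref{crt}. Write $T=DP$.

Suppose $(k,l)\in\cC$. Then $D$ vanishes to order $l$ at $k$ and to order $l'$ at
$-k$. Also
\[
\frac{D(-z)}{D(z)}=(-1)^{N-|\cC|}\prod_{q\in K}\Big(\frac{z+q}{z-q}\Big)^{e_q},
\qquad e_k=l-l'.
\]
The equation $a_l+w_lb_{l'}=0$ for $T$ therefore reads
\[
P(k)+w_l\,(-1)^{N-|\cC|}(2k)^{l-l'}
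\prod_{q\ne k}\Big(\frac{k+q}{k-q}\Big)^{e_q}P(-k)=0 .
\]
By \eqref{wl} and \eqref{ckl}, this is \eqref{LCk} for $P$. So $\cM_k=M_l(w_l)$.

Suppose $\rho\in\cC$. Then $T_{n-1}=G(0)P(0)$ and $T_n=G(0)P'(0)+G'(0)P(0)$, while
$G'(0)/G(0)=-\sum_qe_q/q$. The equation defining $M_\rho$ is thus \eqref{LC0} for
$P$. So $\cM_0=M_\rho$.

Suppose $\cC$ contains no wave of the pole $k$, and let $p$ be the number of its
waves to the left of $\cC$. Then $\cM_k$ is given by $a\equiv0$ modulo $\zeta^p$
and $b\equiv0$ modulo $\zeta^{m_k-p}$. Likewise, $\cM_0=z^n\C[z]$ if $\nu=0$.

\emph{Step 3: the uniform estimate.} Given $X$, choose a cluster $\cC$ for which
$|X-X_\cC|$ is smallest. For every wave $\alpha\notin\cC$, the points $X$ and
$X_\cC$ lie on the same side of $X_\alpha$, and
$|X-X_\alpha|\ge\frac12|X_\alpha-X_\cC|$. Hence
\begin{equation}\label{far}
h_\alpha(|X-X_\alpha|)\le\varepsilon(t),\qquad\alpha\notin\cC .
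\end{equation}
We compare $\cL(X,t)$ with $\cM$ one summand at a time.
\begin{itemize}
\item If $(k,l)\in\cC$, then $X_{k,l}$ is a nearest trajectory of the pole $k$.
Lemma \ref{L:pole} gives $\dist(\cL_k,\cM_k)=O(\delta)$.
\item If $\cC$ contains no wave of $k$, let $X_{k,l}$ be a nearest trajectory of
$k$. If $X>X_{k,l}$, then $p=l+1$ and $\cM_k=M_l(0)$. If $X<X_{k,l}$, then $p=l$
and $\cM_k=M_l(\infty)$. Lemma \ref{L:pole}, \eqref{tail} and \eqref{far} give
$\dist(\cL_k,\cM_k)=O(\varepsilon)$.
\item If $n\ge1$, then $\dist(\cL_0,\cM_0)=O(\varepsilon)$. For $\nu=1$ this is
the first estimate of Lemma \ref{L:rat}. For $\nu=0$ it follows from the second
estimate and \eqref{far}.
\end{itemize}
Therefore $\dist(\cL(X,t),\cM)=O(\varepsilon)$. Lemma \ref{L:lip}, \eqref{vPhi}
and \eqref{PhiM} give $\partial^j(v-v_\cC)=O(\varepsilon)$ at the point $X$. By
\eqref{decay} and \eqref{far}, every other cluster contributes $O(\varepsilon)$
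there. This proves the $L^\infty$ estimate.

\emph{Step 4: the $L^2$ estimate.} Let $\Delta(X)=\min_\alpha|X-X_\alpha|$. By
Lemma \ref{L:pole}, \eqref{tail} and Lemma \ref{L:rat}, the subspace $\cL(X,t)$ is
within $O(1/(1+\Delta))$ of the ideal generated by the real polynomial
\[
z^n\prod_{X_{k,l}\le X}(z-k)\prod_{X_{k,l}>X}(z+k).
\]
So $\partial^j(v-v_0)=O(1/(1+\Delta))$ by Lemma \ref{L:lip}. The same bound holds
for each $\partial^j(v_\cC-v_0)$ by \eqref{decay}. With Step 3 we obtain
\[
\partial^jR=O\Big(\min\Big\{\varepsilon,\ \frac1{1+\Delta}\Big\}\Big).
\]
There are finitely many trajectories, and
$\int_0^\infty\min\{\varepsilon^2,(1+r)^{-2}\}\,dr\le2\varepsilon$. Hence
$\|\partial^jR\|_{L^2}^2=O(\varepsilon)$.
\end{proof}

\end{document}
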